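\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pol}[1]{#1\langle X\rangle}
\newcommand{\ser}[1]{#1\langle\!\langle X\rangle\!\rangle}

\begin{document}
\title{Rationality of noncommutative power series over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
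We prove the Borel--Dwork rationality criterion for power series in
finitely many noncommuting variables over a global field. The result
includes the limiting case in which the product of the radii is one, and so
it also extends the theorems of Salem and Cantor. We deduce it from a
noncommutative form of Kronecker's criterion. As applications, we show that
integral traces of words in nuclear operators are virtual characters, and we
extend Pisot's theorem to tuples of matrices.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
A power series in one variable is rational if its coefficients are integral
and it is meromorphic on sufficiently large discs. This paper proves the same
principle for noncommuting variables and derives some applications. The next
three subsections give the background and the results.

\subsection{The rationality theorem}\label{sec:I-rat}
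Borel \cite{Borel} showed that a series in $\Z[[x]]$ which is meromorphic on a
disc of radius greater than one is rational. Dwork \cite{Dwork} extended this
to several places at once. It suffices that the product of the radii of
meromorphy be greater than one, and this was the last step in his proof of the
rationality of zeta functions. Salem \cite{Salem} and Cantor \cite{Cantor}
treated the limiting case of radius one: a series in $\Z[[x]]$ which is a
quotient of two series with square-summable coefficients is rational. There
are versions for other domains, for formal curves and for several commuting
variables (see \cite{Amice}, \cite{BCL} and \cite{Straube}).

Let $X=\{x_1,\ldots,x_s\}$ now be a set of noncommuting variables, and write a
series as $f=\sum_w f(w)\,w$, where $w$ runs through the words in $X$. Both
the hypothesis and the conclusion of the Borel--Dwork theorem have established
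meanings in this setting. The rational series are those of Sch\"utzenberger
\cite{Sch}. The holomorphic functions on a ball are those of Popescu
\cite{Popescu}, and meromorphic functions are studied by
Augat--Martin--Shamovich \cite{AMS}. One can therefore ask whether the theorem
remains true.

We know of no earlier answer for $s\ge2$, nor of a place where the question is
recorded as a conjecture. The rationality criteria of Fliess \cite{Fliess} and
Duchamp--Reutenauer \cite{DR} require a certain operator to have finite rank,
and make no use of integrality. The analytic results of
Jury--Martin--Shamovich \cite{JMS} and the arithmetic results of
Bell--Smertnig \cite{BS} concern series already known to be rational. One also
cannot conclude by applying the commutative theorems to matrices of each size.
There are non-rational series whose evaluation on $k\times k$ matrices is a
polynomial for every $k$ (see Example~\ref{exm:PI}).

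To state our result, let $K$ be a global field. For a place $v$ of $K$, let
$\C_v$ be the completed algebraic closure of $K_v$. Its absolute value
$|\cdot|_v$ is the usual one if $v$ is archimedean. We fix weights $d_v>0$
such that $\prod_v|a|_v^{d_v}=1$ for all $a\in K^\times$. For
$g\in\ser{\C_v}$ and $m\ge0$, we let
\[
\|g\|_m=\Big(\sum_{|w|=m}|g(w)|_v^2\Big)^{1/2}
\quad\text{or}\quad
\|g\|_m=\max_{|w|=m}|g(w)|_v,
\]
according as $v$ is archimedean or not. For $R>0$, we let $\sH_v(R)$ be the
space of series $g$ such that
\[
\sum_m\|g\|_m^2R^{2m}<\infty,
\quad\text{respectively}\quad
\lim_{m\to\infty}\|g\|_mR^m=0 .
\]
This is the Hardy space (or full Fock space) of the ball of radius $R$ in the
first case, and the free Tate algebra in the second. We let $\sM_v(R)$ be the
\emph{rational closure} of $\sH_v(R)$. It is the smallest subring of
$\ser{\C_v}$ which contains $\sH_v(R)$ and in which every element with nonzero
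constant term is invertible. We call its elements \emph{meromorphic of radius
$R$ at $v$}. Recall that a series is \emph{rational} if it lies in the
rational closure of the polynomials.

\begin{thm}\label{thm:Main-1}
Let $S$ be a finite nonempty set of places of $K$ which contains the
archimedean places, and let $\sO_S$ be the ring of $S$-integers. Then
$f\in\ser{\sO_S}$ is rational if and only if there are real numbers $R_v>0$
for $v\in S$ such that
\[
f\in\sM_v(R_v)\ \text{ for all } v\in S
\qquad\text{and}\qquad
\prod_{v\in S}R_v^{d_v}\ge1 .
\]
\end{thm}

For $s=1$, this contains the theorems of Borel, Dwork, Salem and Cantor quoted
above. The constant $1$ cannot be lowered (see Example~\ref{exm:Sharp}). The
following two cases use only the archimedean place. If
$w=x_{i_1}\cdots x_{i_m}$, we write $A_w=A_{i_1}\cdots A_{i_m}$.

\begin{cor}\label{cor:Main-2}
A series $f\in\ser{\Z}$ is rational in each of the following cases.
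\begin{enumerate}
\item $Pf=Q$, where $P\ne0$ and $Q$ are complex series with square-summable
coefficients.
\item $f(w)=\langle A_w\xi,\eta\rangle$, where $A_1,\ldots,A_s$ are bounded
operators on a Hilbert space $E$ and the row $(A_1,\ldots,A_s)\colon E^s\to E$
has essential norm less than one.
\end{enumerate}
\end{cor}

Our method has two limitations. It treats only balls centered at the origin,
so it gives no analogue of the theorems of P\'olya and Bertrandias on general
domains (see \cite{Amice}). Moreover, we do not know whether Borel's theorem
holds for $s\ge2$ if the archimedean radius is defined by the maximum norm
instead of the $\ell^2$-norm.

\subsection{The determinant criterion}\label{sec:I-det}
The classical proofs rest on Kronecker's criterion, which says that
$\sum a_nx^n$ is rational if and only if $\det(a_{i+j})_{0\le i,j<N}=0$ for
all large $N$. For $s\ge2$, the Hankel matrix $(f(uw))_{u,w}$ is indexed by
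all words, and it has no evident sequence of minors to play this role. We use
the following substitute.

For $n\in\Z$, let $y_n=t_{n,1}x_1+\cdots+t_{n,s}x_s$, where the $t_{n,i}$ are
independent central indeterminates. We extend $f$ linearly from words to
polynomials, and define the \emph{generic Hankel determinant}
\begin{equation}\label{eqn:Delta}
\Delta_N(f)=\det\big(f(y_{1-i}\,y_{2-i}\cdots y_{j+1})\big)_{0\le i,j<N}.
\end{equation}
This is a polynomial in the $t_{n,i}$.

\begin{thm}\label{thm:Main-3}
Let $k$ be any field. A series $f\in\ser{k}$ is rational if and only if
$\Delta_N(f)=0$ for all large $N$. If $\Delta_N(f)=0$ for all $N>r$, where
$r\ge1$, then the Hankel matrix of $f$ has rank at most
$1+s+\cdots+s^{2r-1}$.
\end{thm}

The criterion becomes false if the $y_n$ are only allowed to be letters of $X$
(see Example~\ref{exm:Letters}).

\subsection{Traces of operators and Pisot's theorem}\label{sec:I-app}
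Dwork applied his criterion to the traces of the powers of one completely
continuous operator. Our next result does the same for any finite set of
operators. We shall say that an operator is \emph{nuclear at $v$} if it is a
trace class operator on a complex Hilbert space when $v$ is archimedean, and a
completely continuous operator on an orthonormalizable Banach space over
$\C_v$ otherwise.

\begin{thm}\label{thm:Main-4}
Let $K$ and $S$ be as in Theorem~\ref{thm:Main-1} and let $v\in S$. Let
$A_1,\ldots,A_s$ and $A'_1,\ldots,A'_s$ be nuclear operators at $v$ on spaces
$E$ and $E'$, respectively. Assume that there is a constant $C\ge1$ such that,
for every nonempty word $w$, the number
\[
f(w)=\Tr(A_w)-\Tr(A'_w)
\]
lies in $\sO_S$ and has absolute value at most $C^{|w|}$ at each place of $S$.
Then there are tuples $M$ and $M'$ of finite matrices over $\overline K$ such
that $f(w)=\Tr(M_w)-\Tr(M'_w)$ for every nonempty word $w$.
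\end{thm}

Pisot \cite{Pisot} showed that if $\theta>1$ and
$\sum_n\dist(\lambda\theta^n,\Z)^2<\infty$ for some $\lambda\ne0$, then
$\theta$ is an algebraic integer whose other conjugates lie in the open unit
disc. For a tuple $M=(M_1,\ldots,M_s)$ of complex square matrices, let
\[
\rho(M)=\lim_{m\to\infty}\Big(\sum_{|w|=m}\|M_w\|^2\Big)^{1/2m}.
\]
The tuple is \emph{irreducible} if it has no nonzero proper invariant
subspace.

\begin{cor}\label{cor:Main-5}
Let $M$ be irreducible with $\rho(M)\ge1$. Assume that there are a nonzero row
$\alpha$ and a nonzero column $\beta$ such that
$\sum_w\dist(\alpha M_w\beta,\Z)^2<\infty$. Then $M$ is similar to a tuple
over a number field, and the eigenvalues of all $M_w$ are algebraic integers.
Every Galois conjugate $M^\tau$ of this tuple is either similar to $M$ or
satisfies $\rho(M^\tau)<1$.
\end{cor}

\subsection{Overview of proofs}\label{sec:Overview}
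The matrix in \eqref{eqn:Delta} is a Hankel matrix up to the field
automorphism $t_{n,i}\mapsto t_{n+1,i}$. This is enough to run Kronecker's
argument, which produces a linear recurrence whose coefficients involve only
finitely many of the $y_n$. We then pass from the recurrence to rationality by
comparing coefficients in the other indeterminates. This last step is a form
of Sontag's theorem \cite{Sontag} that a bounded polynomial response map which
satisfies an affine difference equation has a finite realization.

To prove Theorem~\ref{thm:Main-1}, we measure $\Delta_N(f)$ by its Gauss norm
at the non-archimedean places and by its Mahler measure at the archimedean
ones. A meromorphic series has a matrix denominator in general. We therefore
write $\Delta_N(f)$ as a larger determinant whose entries are coefficients of
this denominator. We estimate it by Hadamard's inequality, as Pisot and Salem
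did in one variable. Averaging over the unit torus produces the $\ell^2$-norm,
with no loss depending on $s$. The product formula then forces $\Delta_N(f)$
to vanish.

We collect the facts we need on meromorphic series in \S~\ref{sec:Mero} and
prove Theorem~\ref{thm:Main-3} in \S~\ref{sec:Hankel}. The local estimate and
Theorem~\ref{thm:Main-1} occupy \S~\ref{sec:Rat}. The applications are in
\S~\ref{sec:App} and the examples in \S~\ref{sec:Exm}.

\subsection{Notation}\label{sec:Notn}
We write $|w|$ for the length of a word $w$ and $1$ for the empty word, so
that $f(1)$ is the constant term of $f$. We let $\pol{k}$ and $\ser{k}$ denote
the rings of noncommutative polynomials and series over a commutative ring
$k$. A \emph{linear representation} of $f$ is a triple $(\alpha,M,\beta)$,
consisting of a row, an $s$-tuple of square matrices and a column, such that
$f(w)=\alpha M_w\beta$ for all $w$. It is \emph{reduced} if the $\alpha M_w$
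span all rows and the $M_w\beta$ span all columns.

We shall use the following facts, due to Sch\"utzenberger \cite{Sch} and
Fliess \cite{Fliess}, for series over a field (see \cite[Chapters~1, 2]{BR}).
\begin{enumerate}
\item[(R1)] A series is rational if and only if it has a linear
representation, and if and only if its Hankel matrix has finite rank. In
particular, rationality does not depend on the field.
\item[(R2)] A linear representation is reduced if and only if its dimension is
the rank of the Hankel matrix. Every rational series has a reduced
representation. As a $\pol{k}$-module, it is a subquotient of every other
representation of the series.
\end{enumerate}

\section{Meromorphic series}\label{sec:Mero}
This section gives a normal form for meromorphic series and two ways of
producing them. We fix a place $v$ and a real number $R>0$, and write
$\sH=\sH_v(R)$ and $\sM=\sM_v(R)$. Note that $\sH$ is a vector space which
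contains the polynomials. It is stable under multiplication by letters, and
under the shifts $g\mapsto u^{-1}g$ defined by $(u^{-1}g)(w)=g(uw)$.

\begin{lem}\label{lem:Fraction}
Every $f\in\sM$ can be written as $f=\alpha(1-G)^{-1}\beta$, where $\alpha$ is
a constant row, $\beta$ is a constant column, and $G$ is a square matrix whose
entries lie in $\sH$ and have no constant term.
\end{lem}
\begin{proof}
Let $\sM'$ be the set of series $\alpha P^{-1}\beta$, where $\alpha,\beta$ are
constant and $P$ is a square matrix over $\sH$ whose constant term $P(1)$ is
invertible. We have $P^{-1}=(1-G)^{-1}P(1)^{-1}$ with $G=1-P(1)^{-1}P$. It is
thus enough to show that $\sM\subseteq\sM'$.

The set $\sM'$ is a vector space, as one sees using block diagonal matrices.
Let $g\in\sH$, and let $f_i=\alpha_iP_i^{-1}\beta_i$ be in $\sM'$ for $i=1,2$.
Consider the matrices
\[
\begin{pmatrix}1&-g\\0&1\end{pmatrix},\qquad
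\begin{pmatrix}P_1&-\beta_1\alpha_2\\0&P_2\end{pmatrix},\qquad
\begin{pmatrix}P_1&\beta_1\\ \alpha_1&0\end{pmatrix}.
\]
The inverse of the first has $g$ as an entry. The inverse of the second has
the upper right block $P_1^{-1}\beta_1\alpha_2P_2^{-1}$, so that
$f_1f_2\in\sM'$. The Schur complement of $P_1$ in the third is $-f_1$. If
$f_1(1)\ne0$, this matrix is therefore invertible over $\ser{\C_v}$, and the
lower right entry of its inverse is $-f_1^{-1}$. Hence $\sM'$ contains the
rational closure of $\sH$.
\end{proof}

\begin{lem}\label{lem:Quotient}
If $Pf=Q$ with $P,Q\in\sH$ and $P\ne0$, then $f\in\sM$.
\end{lem}
\begin{proof}
Let $u$ be a word of minimal length with $P(u)\ne0$. Since $P$ vanishes on the
proper prefixes of $u$, we have $(u^{-1}P)f=u^{-1}Q$. The series $u^{-1}P$ has
the nonzero constant term $P(u)$, so it is invertible in $\sM$.
\end{proof}

\begin{lem}\label{lem:Operator}
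Let $E$ be a Banach space over $\C_v$. Let $A_i=F_i+G_i$ for $1\le i\le s$,
where $F_i$ and $G_i$ are bounded operators on $E$ and $F_i$ has finite rank.
Assume one of the following.
\begin{enumerate}
\item $\sqrt s\,\max_i\|G_i\|<1/R$.
\item $E$ is a complex Hilbert space and $\|\sum_iG_iG_i^*\|^{1/2}<1/R$.
\end{enumerate}
Then $\sum_w\ell(A_w\xi)\,w\in\sM$ for every $\xi\in E$ and every bounded
linear form $\ell$ on $E$.
\end{lem}
\begin{proof}
Let $\rho<1/R$ be the left side of the inequality that we assume. We first
claim that $g=\sum_w\ell(G_w\xi)\,w$ satisfies
$\|g\|_m\le\|\ell\|\,\|\xi\|\,\rho^m$. This is clear in case (1). In case (2),
we write $\ell=\langle\,\cdot\,,\eta\rangle$ and get
\[
\|g\|_m^2\le\|\xi\|^2\sum_{|w|=m}\|G_w^*\eta\|^2
\le\|\xi\|^2\|\eta\|^2\rho^{2m}.
\]
Hence $g\in\sH$ for every choice of $\ell$ and $\xi$.

We choose bounded maps $\iota\colon\C_v^n\to E$ and
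$\phi_i\colon E\to\C_v^n$ with $F_i=\iota\phi_i$. Let $\Phi=\sum_i\phi_ix_i$
and $T=\sum_wG_w\,w=(1-\sum_iG_ix_i)^{-1}$. We then have the identity of
formal series with operator coefficients
\[
\Big(1-\sum_iA_ix_i\Big)^{-1}=T+T\iota\,(1-\Phi T\iota)^{-1}\,\Phi T,
\]
as one checks by multiplying on the left by $T^{-1}-\iota\Phi$. By the claim,
$\ell T\xi$, $\ell T\iota$, $\Phi T\iota$ and $\Phi T\xi$ are finite matrices
over $\sH$. The constant term of $1-\Phi T\iota$ is the identity matrix, so
Gaussian elimination shows that its inverse has entries in $\sM$. The lemma
follows.
\end{proof}

\section{Generic Hankel determinants}\label{sec:Hankel}
We now prove Theorem~\ref{thm:Main-3}. We fix a field $k$ and let $L$ be the
field of rational functions over $k$ in the $t_{n,i}$, where $n\in\Z$ and
$1\le i\le s$. We let $\sigma$ be the $k$-automorphism of $L$ given by
$\sigma(t_{n,i})=t_{n+1,i}$.

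\subsection{Evaluation on generic words}\label{sec:Generic}
For integers $a\le b$, let $y_{a,b}=y_{a+1}y_{a+2}\cdots y_b$, with
$y_{a,a}=1$. For $g\in\ser{k}$ and $m=b-a$, we have
\begin{equation}\label{eqn:Eval}
g(y_{a,b})=\sum_{i_1,\ldots,i_m}g(x_{i_1}\cdots x_{i_m})\,
t_{a+1,i_1}\cdots t_{b,i_m}.
\end{equation}
Distinct words give distinct monomials in this sum. It follows from
\eqref{eqn:Eval} and the definition of the product of series that
\begin{equation}\label{eqn:Mult}
(gg')(y_{a,b})=\sum_{a\le c\le b}g(y_{a,c})\,g'(y_{c,b}).
\end{equation}
Thus, for any finite interval $J\subset\Z$, the map
$g\mapsto(g(y_{a,b}))_{a\le b}$ is a homomorphism from $\ser{k}$ to the
$k$-algebra of upper triangular matrices over $L$ indexed by $J$.

We fix $f\in\ser{k}$ and let $h_{i,j}=f(y_{-i,j+1})$ for $i,j\ge0$. Then
$\Delta_N=\Delta_N(f)$ is the determinant of $(h_{i,j})_{0\le i,j<N}$. We let
$\Delta_0=1$. The usual Hankel property is replaced by
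\begin{equation}\label{eqn:Shift}
\sigma^{-l}(h_{i,j+l})=h_{i+l,j}\qquad(i,j,l\ge0).
\end{equation}

\subsection{The criterion}\label{sec:Criterion}
The first lemma is Kronecker's argument, twisted by $\sigma$.

\begin{lem}\label{lem:Recurrence}
Let $r\ge0$ be such that $\Delta_r\ne0$ and $\Delta_N=0$ for all $N>r$. Then
there are $c_0,\ldots,c_r\in L$, with $c_r=1$, which involve only the
$t_{n,i}$ with $n\le r$ and satisfy
\[
\sum_{i=0}^rc_ih_{i,j}=0\quad\text{for all } j\ge0 .
\]
\end{lem}
\begin{proof}
Since $\Delta_r\ne0$, there are unique $c_0,\ldots,c_r$ with $c_r=1$ such that
the elements $e_j=\sum_ic_ih_{i,j}$ vanish for $0\le j<r$. The $h_{i,j}$ with
$j<r$ involve only the $t_{n,i'}$ with $n\le r$. By Cramer's rule, so do the
$c_i$.

Suppose that some $e_j$ is nonzero, and let $m\ge r$ be the least such index.
By \eqref{eqn:Shift}, we have
\begin{equation}\label{eqn:Rows}
\sum_{i=0}^r\sigma^{-l}(c_i)\,h_{i+l,j}=\sigma^{-l}(e_{j+l})
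\qquad(j,l\ge0).
\end{equation}
In the matrix $(h_{i,j})_{0\le i,j\le m}$, we replace the row $r+l$ by the
combination \eqref{eqn:Rows} of the original rows, for $0\le l\le m-r$. This
is left multiplication by a unipotent lower triangular matrix, so the
determinant is unchanged.

The new row $r+l$ vanishes in the columns $j<m-l$, and has the entry
$\sigma^{-l}(e_m)$ in the column $m-l$. As $m-l\ge r$, all the new rows vanish
in the first $r$ columns. In the remaining columns, they form a matrix which
is triangular with respect to the antidiagonal. We get
\[
\Delta_{m+1}=\pm\,\Delta_r\prod_{l=0}^{m-r}\sigma^{-l}(e_m)\ne0 .
\]
This contradicts the assumption, because $m+1>r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-3}]
Suppose that $f$ has a linear representation $(\alpha,M,\beta)$ of dimension
$n$. Extending $w\mapsto M_w$ linearly, we see that $h_{i,j}$ is the product
of the row $\alpha M_{y_{-i,0}}$ and the column $M_{y_{0,j+1}}\beta$. Hence
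$\Delta_N=0$ for $N>n$.

Suppose conversely that $\Delta_N=0$ for all large $N$. It suffices to prove
the rank bound for the largest $r$ with $\Delta_r\ne0$, or to show that $f$ is
constant if this $r$ is zero. Let the $c_i$ be as in
Lemma~\ref{lem:Recurrence}. If $r=0$, then $f(y_{0,b})=0$ for all $b\ge1$, and
$f$ is constant by \eqref{eqn:Eval}. We assume from now on that $r\ge1$.

Let $P=\sum_{i=0}^rc_i\,y_{-i,r}\in\pol{L}$. The lemma says that
$f(P\,y_{r,b})=0$ for all $b\ge r$. The coefficients of $P$ involve only the
$t_{n,i}$ with $n\le r$, while $y_{r,b}$ involves only those with $n>r$.
Comparing the coefficients of the monomials in the latter, we get
\begin{equation}\label{eqn:Kernel}
f(Pw)=0\quad\text{for every word } w .
\end{equation}

The rows of the Hankel matrix of $f$ are the series $u^{-1}f$. Let $V$ be
their $k$-span, and let $V'\subseteq V$ be spanned by those with $|u|<2r$. The
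natural map $L\otimes_kV\to\ser{L}$ is injective. Hence \eqref{eqn:Kernel}
says that $\sum_uP(u)\otimes u^{-1}f=0$ in $L\otimes_kV$. The polynomial $P$
has degree $2r$, and its part of degree $2r$ is $y_{-r,r}$. We write the
latter as $\sum_{|u|=2r}t^u\,u$, where the $t^u$ are distinct monomials. Then
\[
\sum_{|u|=2r}t^u\otimes u^{-1}f=0\quad\text{in } L\otimes_k(V/V').
\]
The $t^u$ are linearly independent over $k$, so $u^{-1}f\in V'$ whenever
$|u|=2r$. Since $x_i^{-1}(u^{-1}f)=(ux_i)^{-1}f$, the space $V'$ is stable
under all shifts. It contains $f$, and hence equals $V$. This gives the rank
bound, and $f$ is rational by (R1).
\end{proof}

\section{Proof of the rationality theorem}\label{sec:Rat}
Here we estimate the generic Hankel determinants of a meromorphic series at
one place, and then combine the places.

\subsection{The measure of a polynomial}\label{sec:Measure}
Let $P$ be a polynomial over $\C_v$ in finitely many commuting variables. If
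$v$ is non-archimedean, let $\mu_v(P)$ be its Gauss norm, that is, the largest
absolute value of a coefficient. If $v$ is archimedean, let
$\mu_v(P)=\exp\int\log|P|$ be its Mahler measure. The integral is taken over
the unit torus with its Haar probability measure, and $\mu_v(0)=0$.

\begin{lem}\label{lem:Product}
If $P\ne0$ has coefficients in $\sO_S$, then
$\prod_{v\in S}\mu_v(P)^{d_v}\ge1$.
\end{lem}
\begin{proof}
Let $c$ be the leading coefficient of $P$ for the lexicographic order. We
claim that $|c|_v\le\mu_v(P)$ for every $v$. This is clear if $v$ is
non-archimedean. If $v$ is archimedean, Jensen's formula shows that $\mu_v(P)$
is at least the Mahler measure of the leading coefficient of $P$ in the first
variable. The claim follows by induction on the number of variables. Since
$|c|_v\le1$ for $v\notin S$, the product formula gives
$\prod_{v\in S}|c|_v^{d_v}\ge1$.
\end{proof}

\subsection{The local estimate}\label{sec:Local}
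The next proposition is the only analytic input in the proof.

\begin{prop}\label{prop:Local}
If $f\in\sM_v(R)$, then
\[
\lim_{N\to\infty}\Big(R^{N^2}\mu_v\big(\Delta_N(f)\big)\Big)^{1/N}=0 .
\]
\end{prop}
\begin{proof}
We write $f=\alpha(1-G)^{-1}\beta$ as in Lemma~\ref{lem:Fraction}, with $G$ of
size $n$. For $l\ge0$, we let
\[
\epsilon_l=\Big(\sum_g\sum_{m>l}\|g\|_m^2R^{2m}\Big)^{1/2}
\quad\text{or}\quad
\epsilon_l=\max_g\,\sup_{m>l}\|g\|_mR^m,
\]
according as $v$ is archimedean or not. Here $g$ runs through the entries of
$G$. By the definition of $\sH_v(R)$, we have $\epsilon_l\to0$. We let $C$ be
the sum of $1+\epsilon_0$ and the absolute values of all entries of $\alpha$
and $\beta$.

We first express $\Delta_N(f)$ in terms of $G$. Let $J_-=\{1-N,\ldots,0\}$ and
$J_+=\{1,\ldots,N\}$. Let $\Gamma$ be the block matrix indexed by
$J_-\cup J_+$ whose $(a,b)$ block is the $n\times n$ matrix $G(y_{a,b})$ if
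$a<b$, and zero otherwise. With respect to $J_-$ and $J_+$, we write
\[
\Gamma=\begin{pmatrix}\Gamma_-&B\\0&\Gamma_+\end{pmatrix}.
\]
By \eqref{eqn:Mult}, the $(a,b)$ block of $(1-\Gamma)^{-1}$ is the value of
$(1-G)^{-1}$ on $y_{a,b}$ for $a\le b$. Let $\alpha_N$ and $\beta_N$ be the
block diagonal matrices formed by $N$ copies of $\alpha$ and of $\beta$. We
get
\[
\big(f(y_{a,b})\big)_{a\in J_-,\,b\in J_+}
=\alpha_N(1-\Gamma_-)^{-1}B\,(1-\Gamma_+)^{-1}\beta_N .
\]
The determinant of the left side is $\pm\Delta_N(f)$. For
$\lambda\in\C_v^\times$, consider the square matrix of size $(2n+1)N$
\[
D=\begin{pmatrix}
1-\Gamma_-&-\lambda B&0\\
0&1-\Gamma_+&\beta_N\\
\alpha_N&0&0
\end{pmatrix}.
\]
Its upper left part of size $2nN$ is unipotent. Taking the Schur complement of
this part, we obtain
\begin{equation}\label{eqn:Border}
\det D=\pm\lambda^N\Delta_N(f).
\end{equation}

We attach a position in $\Z$ to each row and each column of $D$. The three
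groups of rows are indexed, in blocks, by $J_-$, $J_+$ and $J_-$. The three
groups of columns are indexed, in blocks, by $J_-$, $J_+$ and $J_+$. The
position is this index. We give the weight $R^{b-a}$ to an entry whose row has
position $a$ and whose column has position $b$. The nonzero entries of
$\alpha_N$, of $\beta_N$ and of the identity matrices have weight one. In each
term of the expansion of $\det D$, the product of the weights is $R^{N^2}$,
because
\[
\sum_{b\in J_+}b-\sum_{a\in J_-}a=N^2 .
\]
Note also that in a row of position $-l$, the entries of $B$ are of the form
$g(y_{-l,b})$ with $b+l>l$.

Assume that $v$ is non-archimedean. By \eqref{eqn:Eval}, the Gauss norm of
$g(y_{a,b})$ is $\|g\|_{b-a}$. In a row of the first group with position $-l$,
the weighted Gauss norms of the entries are therefore at most
$C+|\lambda|_v\epsilon_l$. In the other $(n+1)N$ rows, they are at most $C$.
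The ultrametric inequality gives
\begin{equation}\label{eqn:Bound}
R^{N^2}\mu_v(\det D)\le
C^{(n+1)N}\prod_{l=0}^{N-1}\big(C+|\lambda|_v\epsilon_l\big)^n .
\end{equation}

Assume that $v$ is archimedean. Let $D'$ be obtained from $D$ by multiplying
each entry by its weight, so that $\det D'=R^{N^2}\det D$. By Hadamard's
inequality and the concavity of the logarithm,
\[
\int\log|\det D'|\le\sum_z\int\log\|z\|\le\frac12\sum_z\log\int\|z\|^2,
\]
where $z$ runs through the rows of $D'$ and $\|z\|$ is the Euclidean length.
Distinct monomials are orthonormal on the torus, so \eqref{eqn:Eval} gives
$\int|g(y_{a,b})|^2=\|g\|_{b-a}^2$. Hence $\int\|z\|^2$ is at most
$C^2+|\lambda|_v^2\epsilon_l^2$ for a row of the first group with position
$-l$, and at most $C^2$ for the other rows. Thus \eqref{eqn:Bound} holds in
this case too.

We now fix $\lambda$ and let $N\to\infty$. Since $\epsilon_l\to0$, it follows
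from \eqref{eqn:Border} and \eqref{eqn:Bound} that
\[
\limsup_{N\to\infty}\Big(R^{N^2}\mu_v\big(\Delta_N(f)\big)\Big)^{1/N}
\le\frac{C^{2n+1}}{|\lambda|_v}.
\]
The numbers $C$ and $n$ do not depend on $\lambda$, and $|\lambda|_v$ can be
arbitrarily large. This proves the proposition.
\end{proof}

\subsection{The global argument}\label{sec:Global}
It remains to put the places together.

\begin{proof}[Proof of Theorem~\ref{thm:Main-1}]
A rational series lies in $\sM_v(R)$ for all $v$ and $R$. Conversely, let
$f\in\sM_v(R_v)$ for $v\in S$, with $\prod_vR_v^{d_v}\ge1$. By
Proposition~\ref{prop:Local}, we have $\mu_v(\Delta_N(f))<R_v^{-N^2}$ for all
$v\in S$ when $N$ is large. Hence $\prod_{v\in S}\mu_v(\Delta_N(f))^{d_v}<1$.
The polynomial $\Delta_N(f)$ has coefficients in $\sO_S$, so it is zero by
Lemma~\ref{lem:Product}. Theorem~\ref{thm:Main-3} shows that $f$ is rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main-2}]
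We apply Theorem~\ref{thm:Main-1} with $K=\Q$, $S=\{\infty\}$ and
$R_\infty=1$. In case (1), we have $f\in\sM_\infty(1)$ by
Lemma~\ref{lem:Quotient}. In case (2), the row $(A_1,\ldots,A_s)$ is the sum
of a row of finite rank and a row $(G_1,\ldots,G_s)$ of norm less than one.
This norm is $\|\sum_iG_iG_i^*\|^{1/2}$, so Lemma~\ref{lem:Operator} applies.
\end{proof}

\section{Applications}\label{sec:App}
We deduce Theorem~\ref{thm:Main-4} and Corollary~\ref{cor:Main-5} from the
rationality theorem.

\subsection{Traces of nuclear operators}\label{sec:Trace}
Let $\sL(E)$ be the Banach algebra of bounded operators on $E$. We use the
following standard facts. They are proved in \cite{Serre} if $v$ is
non-archimedean. If $v$ is archimedean, see \cite{Simon}; the third is then
Lidskii's theorem.
\begin{enumerate}
\item[(N1)] The nuclear operators form a two-sided ideal of $\sL(E)$, and each
is a norm limit of operators of finite rank.
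\item[(N2)] If $A$ is nuclear, then $Y\mapsto\Tr(AY)=\Tr(YA)$ is a bounded
linear form on $\sL(E)$.
\item[(N3)] If $A$ is nuclear, then
$\sum_{m\ge1}\Tr(A^m)T^m=\sum_\gamma\gamma T/(1-\gamma T)$, where $\gamma$
runs through the nonzero eigenvalues of $A$ with multiplicity. The right side
is a meromorphic function on $\C_v$.
\end{enumerate}
We keep the assumptions of Theorem~\ref{thm:Main-4} and set $f(1)=0$. By (N2),
we have $f(uw)=f(wu)$ for all words $u,w$.

\begin{lem}\label{lem:Trace-rat}
The series $f$ is rational.
\end{lem}
\begin{proof}
Left multiplication by $A_i$ on $\sL(E)$ is in general not compact, so we
multiply on both sides. For each letter $(x_i,x_j)$ of the alphabet
$X\times X$, let $\Theta_{i,j}$ be the operator $Y\mapsto A_iYA_j$ on
$\sL(E)$. If $F$ and $F'$ have finite rank, then so does $Y\mapsto FYF'$. By
(N1), each $\Theta_{i,j}$ is therefore a norm limit of operators of finite
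rank. We define $\Theta'_{i,j}$ on $\sL(E')$ in the same way.

For a word $\omega=(a_1,b_1)\cdots(a_m,b_m)$ in $X\times X$, let
$\omega^+=a_1\cdots a_m$ and $\omega^-=b_m\cdots b_1$. For words $c,e$ in $X$
with $|c|\in\{1,2\}$ and $|e|\in\{0,1\}$, we define a series in $X\times X$ by
\[
g_{c,e}(\omega)=f(c\,\omega^+e\,\omega^-)
=\Tr\big(A_c\,\Theta_\omega(A_e)\big)-\Tr\big(A'_c\,\Theta'_\omega(A'_e)\big).
\]
By (N2) and Lemma~\ref{lem:Operator}(1), it lies in $\sM_v(R)$ for every $R$.
Its coefficients lie in $\sO_S$ and have absolute value at most
$C^{2|\omega|+3}$ at each place of $S$. Hence it lies in $\sH_{v'}(R_{v'})$
for some $R_{v'}>0$ at every other place $v'\in S$. Taking $R$ large, we
conclude from Theorem~\ref{thm:Main-1} that $g_{c,e}$ is rational.

Since $f$ is invariant under cyclic permutations of a word, we have
\[
f\big((\omega_1^-c\,\omega_1^+)(\omega_2^+e\,\omega_2^-)\big)
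=g_{c,e}(\omega_1\omega_2).
\]
Every nonempty word is of the form $\omega_1^-c\,\omega_1^+$, and every word
is of the form $\omega_2^+e\,\omega_2^-$. Thus the Hankel matrix of $f$, with
one row removed, is divided into finitely many blocks, each of which is the
Hankel matrix of some $g_{c,e}$. It has finite rank, and we conclude by (R1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-4}]
We embed $\overline K$ in $\C_v$. Let $\fa\subset\pol{\overline K}$ be the
ideal of polynomials without constant term. By Lemma~\ref{lem:Trace-rat} and
(R1), the linear form $f|_{\fa}$ factors through a finite-dimensional quotient
algebra $B$ of $\fa$, which need not have a unit. For $a\in\fa$, the operators
$a(A)$ and $a(A')$ are nuclear. By (N3), we can write
\[
Z_a(T):=\sum_{m\ge1}f(a^m)T^m
=\sum_{\gamma\ne0}n_\gamma\frac{\gamma T}{1-\gamma T},
\qquad n_\gamma\in\Z .
\]
This function has a pole at $1/\gamma$ unless $n_\gamma$ is zero in $\C_v$.

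If the image of $a$ in $B$ is nilpotent, then $Z_a$ is a polynomial. All
$n_\gamma$ then vanish in $\C_v$, so that $Z_a=0$ and $f(a)=0$. Hence $f$
factors through the quotient of $B$ by its radical, which is a finite product
of matrix algebras $B_j$ over $\overline K$. Since $f(ab)=f(ba)$, we get
$f=\sum_jc_j\Tr_j$ on $\fa$, where $c_j\in\overline K$ and $\Tr_j$ is the
matrix trace of $B_j$.

We choose $a\in\fa$ which maps to an idempotent of rank one in $B_j$ and to
zero in the other factors. Then $Z_a(T)=c_jT/(1-T)$. Comparing the poles at
$T=1$ shows that $c_j$ is the image of an integer $m_j$. We let $M$ be the
direct sum of $m_j$ copies of the standard representation of $B_j$, over all
$j$ with $m_j>0$. We define $M'$ in the same way from the $j$ with $m_j<0$,
using $-m_j$ copies. These tuples have the required property.
\end{proof}

\subsection{Pisot's theorem for matrices}\label{sec:Pisot}
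We regard a tuple of matrices as a $\pol{\C}$-module. For the operator norm,
the sequence $\sum_{|w|=m}\|M_w\|^2$ is submultiplicative in $m$. Hence the
limit $\rho(M)$ exists, and it is less than one if this sequence tends to
zero. It is invariant under similarity and does not increase on passing to a
subquotient.

\begin{proof}[Proof of Corollary~\ref{cor:Main-5}]
Let $f(w)=\alpha M_w\beta$ and let $g(w)$ be an integer nearest to $f(w)$.
Then $h=g-f$ lies in $\sH_\infty(1)$, so that $g\in\sM_\infty(1)$. By
Theorem~\ref{thm:Main-1}, the series $g$ is rational, and hence so is $h$.

Let $H$ be the tuple of a reduced representation of $h$. Each entry of $H_w$,
as a function of $w$, is a linear combination of finitely many functions
$w\mapsto h(uwu')$. Hence $\sum_w\|H_w\|^2<\infty$ and $\rho(H)<1$.

The series $u^{-1}g$ span a $\Q$-vector space of some finite dimension $d$.
Evaluation at $d$ suitable words embeds their $\Z$-span in $\Z^d$. This span
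is thus a lattice, and it is stable under the shifts. Writing the shifts in a
basis of it gives a reduced representation of $g$ by a tuple $U$ of integer
matrices.

Since $M$ is irreducible, $(\alpha,M,\beta)$ is reduced. By (R2) applied to
$f=g-h$, the module $M$ is a subquotient of $U\oplus H$. As $\rho(M)\ge1$, it
is a composition factor of $U$ over $\C$. The composition factors of $U$ are
defined over a number field, they are permuted by Galois conjugation, and the
eigenvalues of all words on them are algebraic integers. By (R2) applied to
$g=f+h$, the module $U$ is a subquotient of $M\oplus H$. Therefore every
composition factor of $U$ which is not similar to $M$ has $\rho<1$.
\end{proof}

\section{Counterexamples to stronger statements}\label{sec:Exm}
We close with the three examples mentioned in the introduction.

\begin{exm}\label{exm:Sharp}
The series $\sum_{n\ge1}x_1^{n!}$ has integer coefficients and lies in
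$\sH_\infty(R)$ for every $R<1$. It is not rational. Thus the constant $1$ in
Theorem~\ref{thm:Main-1} is optimal for every $s$.
\end{exm}

\begin{exm}\label{exm:PI}
Let $s=2$, and let $S_{2k}$ be the standard alternating polynomial in $2k$
variables. It vanishes on $k\times k$ matrices by the Amitsur--Levitzki
theorem \cite{AL}. Let
\[
P_k=S_{2k}(x_1x_2,\,x_1x_2^2,\ldots,\,x_1x_2^{2k})\,x_1^{e_k}.
\]
This is a nonzero homogeneous polynomial. We choose the $e_k$ so that the
differences $\deg P_{k+1}-\deg P_k$ are positive and tend to infinity, and let
$f=\sum_kP_k\in\ser{\Z}$. On matrices of any fixed size, all but finitely many
$P_k$ vanish, so $f$ is a polynomial there.

If $f$ had a linear representation $(\alpha,M,\beta)$, then the sequence
\[
\sum_{|w|=m}f(w)^2
=(\alpha\otimes\alpha)\Big(\sum_iM_i\otimes M_i\Big)^m(\beta\otimes\beta)
\]
would satisfy a linear recurrence. This is impossible, since it has
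arbitrarily long runs of zeros and is not eventually zero. So $f$ is not
rational. By Theorem~\ref{thm:Main-1}, it does not lie in $\sM_\infty(1)$.
\end{exm}

\begin{exm}\label{exm:Letters}
Let $s\ge2$, and let $f$ be the characteristic series of a set of words which
contains every factor (contiguous subword) of each of its elements. Specialize
each $y_n$ to a letter of $X$ in an arbitrary way. The rows of
$(h_{i,j})_{i,j\ge0}$ become the characteristic functions of a decreasing
sequence of initial segments of $\N$. Such a sequence is eventually constant,
so the specialized $\Delta_N(f)$ vanish for all large $N$.

There are uncountably many such sets of words, since one can forbid the
factors $x_2x_1^nx_2$ for an arbitrary set of exponents $n$. There are only
countably many rational series over $\Q$. Hence the generic linear forms in
Theorem~\ref{thm:Main-3} cannot be replaced by letters.
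\end{exm}

\end{document}
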